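\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vti}{\vartheta_\infty}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vu}{\bm{u}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vV}{\bm{V}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
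\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Sharp decay rates and the asymptotic profile of weak solutions to the Navier--Stokes--Fourier system on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of finite mass to the Navier--Stokes--Fourier system on $\R^3$, with vacuum and a constant temperature at infinity. Chiodaroli and Feireisl proved that they tend to equilibrium in the sense of ergodic averages. We show that the density converges without averaging, and we find the leading term of the whole solution. Every weak solution approaches the same self--similar state, an expanding ball filled with gas of density $K/t$. The constant $K$ is explicit and contains a bulk viscosity generated by radiation. This gives the optimal decay rates with exact constants. No smallness, symmetry, moment condition or upper bound on the density is assumed.
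\end{abstract}

\section{Introduction}

A finite amount of viscous, heat conducting gas released into empty space is expected to disperse. Chiodaroli and Feireisl \cite{CF} confirmed this, in the sense of time averages, for all weak solutions of the Navier--Stokes--Fourier (NSF) system with radiation. The aim of this paper is to determine how fast the gas disperses and what shape it takes.

\subsection{Navier--Stokes--Fourier system}

The density $\vr$, the velocity $\vu$ and the temperature $\vt$ obey, for $t>0$ and $x\in\R^3$,
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p&=\Div\mathbb S,\label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\nabla\vt)&=\mathbb S:\nabla\vu-p\Div\vu+\Lambda_r,\label{i3}
\end{align}
with $\vr\to0$, $\vu\to0$, $\vt\to\vti>0$ as $|x|\to\infty$. The viscous stress and the radiative heat source are
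\[
\mathbb S(\vt,\nabla\vu)=2\mu(\vt)\mathbb D^0\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad
\Lambda_r=-\lambda(\vt^4-\vti^4),
\]
where $\mathbb D^0\vu$ is the traceless symmetric part of $\nabla\vu$. The pressure, internal energy and entropy have a molecular and a radiative part,
\[
p=p_m+\frac a3\vt^4,\qquad e=e_m+\frac{a\vt^4}{\vr},\qquad s=s_m+\frac{4a\vt^3}{3\vr}.
\]
The total mass $m_0>0$ is finite.

\subsection{Convergence to a self--similar state}

The main result of \cite{CF} says that, for $a,\lambda>0$, any weak solution satisfies
\begin{equation}\label{i4}
\frac1T\int_1^T\Big(\|\vr\|_{L^{5/3}}^{5/3}+\|\vt-\vti\|_{W^{1,2}}^2+\|\nabla\vu\|_{L^2}^2\Big)\dt\to0\quad\text{as }T\to\infty .
\end{equation}
A variant without the $L^2$ norm of $\vt-\vti$ holds for $a=\lambda=0$. No rate is obtained there. Averages appear because the ballistic energy is not bounded below, so the Lyapunov argument used by Feireisl and Petzeltov\'a \cite{FP} for isentropic flows does not apply.

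A formal computation suggests a much more precise picture. For large times inertia should be negligible, and \eqref{i3} should reduce to $\vt-\vti=-\frac{a\vti}{3\lambda}\Div\vu$. The radiation pressure then acts as an additional bulk viscosity, an effect known in astrophysics, cf.\ Weinberg \cite{W}. Since $p_m$ is asymptotically linear near vacuum, \eqref{i1} and \eqref{i2} become
\begin{equation}\label{i5}
\partial_t\vr+\Div(\vr\vu)=0,\qquad \vu=K^{-1}\nabla\Delta^{-1}\vr
\end{equation}
for some constant $K>0$. This is the aggregation equation with Newtonian repulsion. Its solutions obey $\vr\le K/t$ and approach a uniform expanding ball, see Bertozzi, Laurent and L\'eger \cite{BLL} and Serfaty and V\'azquez \cite{SV}.

We prove that this ball attracts \emph{every} weak solution of the NSF system. In particular,
\[
\lim_{t\to\infty}t^{2/3}\|\vr(t,\cdot)\|_{L^{5/3}}^{5/3}=m_0K^{2/3},\qquad
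\lim_{t\to\infty}\int_t^{2t}\|\nabla\vu\|_{L^2}^2\ds=\frac{m_0}K\log2 ,
\]
and we compute the exact asymptotics of the averages in \eqref{i4}.

The decay rates known to us for far field vacuum concern regular solutions. For the isentropic system we refer to Li and Xin \cite{LX}, and to Wu and Zhong \cite{WZ}, who show that the pressure of classical solutions with bounded density is $O(1/t)$ under a restriction on the viscosities. Strong solutions of the full system in the plane are studied by Fan, Song and Wang \cite{FSW} and by Lei and Song \cite{LS}. A version of the latter work uses the planar analogue of the scaling that appears here. We know of no earlier rate or profile for weak solutions in the present setting.

The truncated ballistic energy and the pressure estimate in Section \ref{D} refine the method of \cite{CF}. The main new step, in Section \ref{P}, is an integral substitute for the bound $\vr\le K/t$. It rests on a version of the effective viscous flux identity (see Lions \cite{L}) that also involves the entropy balance. In Section \ref{L} we identify the velocity by a computation in the spirit of the relative energy method \cite{FN12}, and the density by comparing second moments through rearrangement. The latter device is familiar for Newtonian aggregation equations, cf.\ \cite{CKY}. The hypotheses and the main result are stated in Sections \ref{W} and \ref{M}, and Section \ref{C} contains some remarks.

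\section{Principal hypotheses, weak solutions}\label{W}

We use the framework of \cite{CF}, which goes back to \cite{ChF,FN}. We write $\int$ without limits for the integral over $\R^3$, and $\|\cdot\|_q$ for the norm in $L^q(\R^3)$. The space $D^{1,2}_0$ is the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\cdot\|_2$.

\subsection{Weak solutions}\label{W1}

Set $\varsigma=\vt^{-1}\mathbb S:\nabla\vu+\kappa(\vt)\vt^{-2}|\nabla\vt|^2$. A triple $(\vr,\vt,\vu)$ is a \emph{weak solution} if the following four conditions hold, all integrals being absolutely convergent.

\paragraph{Integrability.} We have $\vr\ge0$, $\vt>0$, $\int\vr(t,\cdot)\dx=m_0$ for $t>0$, and
\begin{equation}\label{w1}
\vu,\ \vt-\vti\in L^2_{\rm loc}(0,\infty;D^{1,2}_0),\qquad \vr\log\vr\in L^\infty_{\rm loc}(0,\infty;L^1).
\end{equation}

\paragraph{Mass and momentum.} Equation \eqref{i2} holds in the sense of distributions, and so does
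\begin{equation}\label{w2}
\partial_tB(\vr)+\Div(B(\vr)\vu)+\big(\vr B'(\vr)-B(\vr)\big)\Div\vu=0
\end{equation}
whenever $B\in C[0,\infty)\cap C^1(0,\infty)$ and $\vr B'-B$ is bounded and continuous on $[0,\infty)$.

\paragraph{Entropy inequality.} In the sense of distributions,
\begin{equation}\label{w3}
\Sigma:=\partial_t(\vr s)+\Div(\vr s\vu)-\Div\Big(\frac{\kappa(\vt)}\vt\nabla\vt\Big)-\frac{\Lambda_r}\vt\ \ge\ \varsigma .
\end{equation}
Thus $\Sigma$ is a non--negative Radon measure.

\paragraph{Ballistic energy inequality.} For $0\le\psi\in C^1_c(0,\infty)$ and $\tvt>0$ with $\tvt-\vti\in C^1_c([0,\infty)\times\R^3)$,
\begin{align}
-\int_0^\infty\!\psi'\!\int\Big[\frac12\vr|\vu|^2+\vr e-\tvt\vr s+\frac a3\vti^4\Big]\dx\dt
+\int_0^\infty\!\psi\!\int\Big[\tvt\varsigma-\frac{\vt-\tvt}\vt\Lambda_r\Big]\dx\dt\nonumber\\
\le-\int_0^\infty\!\psi\!\int\Big[\vr s(\partial_t\tvt+\vu\cdot\nabla\tvt)-\frac{\kappa(\vt)}\vt\nabla\vt\cdot\nabla\tvt\Big]\dx\dt .\label{w4}
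\end{align}

Existence is discussed in \cite{CF} and plays no role below. We will see that $\vr\in L^\infty_{\rm loc}(0,\infty;L^{5/3})$ and $\vr\vu\in L^\infty_{\rm loc}(0,\infty;L^1)$. We always use the representative of $\vr$ that is weakly continuous in time.

\subsection{Constitutive relations}\label{W2}

With $Z=\vr\vt^{-3/2}$, the molecular components are
\begin{equation}\label{w5}
p_m=\frac23\vr e_m=\vt^{5/2}P(Z),\qquad s_m=\mathcal S(Z),\qquad
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2}.
\end{equation}
We suppose that $P\in C^2[0,\infty)$ and, for $Z>0$,
\begin{equation}\label{w6}
P'(Z)>0,\quad \frac{P(Z)}Z\ge\underline P>0,\quad 0<\frac{\frac53P(Z)-P'(Z)Z}Z<\overline P,\quad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
The transport coefficients are $C^1$ functions of $\vt$, and
\begin{equation}\label{w7}
\mu(\vt)\approx1+\vt,\qquad 0\le\eta(\vt)\lesssim1+\vt,\qquad \kappa(\vt)\approx1+\vt^3 .
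\end{equation}
Here $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Finally, $a,\lambda\ge0$ and
\begin{equation}\label{w8}
\lambda>0\quad\text{if}\quad a>0 .
\end{equation}
This covers both cases treated in \cite{CF}. The condition $P''(0)=0$ imposed there is not needed. Differentiability of $\eta$ and $\kappa$ is the usual assumption of the existence theory, but it is not listed in \cite{CF}. Section \ref{C} explains what remains true without it.

\section{Main result}\label{M}

Define
\begin{equation}\label{m1}
\nu_0=\frac43\mu(\vti)+\eta(\vti),\qquad \nu_r=\frac{4a^2\vti^4}{9\lambda},\qquad \nu=\nu_0+\nu_r,\qquad K=\frac{\nu}{P'(0)\vti},
\end{equation}
with the convention $a/\lambda=0$ if $a=0$. The asymptotic profile is
\begin{gather*}
\vr^\star=\frac Kt\one_{|x|<R(t)},\qquad R(t)=\Big(\frac{3m_0t}{4\pi K}\Big)^{1/3},\\
\vu^\star=\frac1K\nabla\Delta^{-1}\vr^\star=\frac x{3t}\min\Big\{1,\frac{R(t)^3}{|x|^3}\Big\},\qquad
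\vt^\star=\vti-\frac{a\vti}{3\lambda t}\one_{|x|<R(t)} .
\end{gather*}
The error is measured by
\begin{equation}\label{m2}
\ep(t)=\Big(\int\vr(1,x)\min\{1,t^{-2/3}|x|^2\}\dx+t^{-1/3}\log t\Big)^{1/2}.
\end{equation}
By dominated convergence, $\ep(t)\to0$ as $t\to\infty$ for every weak solution. If $|x|\vr(1,\cdot)\in L^1$, then $\ep(t)\lesssim t^{-1/6}(\log t)^{1/2}$.

\begin{Theorem}[{\bf Long--time asymptotics}]\label{MT}
Under the hypotheses of Section \ref{W2}, let $(\vr,\vt,\vu)$ be a weak solution in the sense of Section \ref{W1}. There is a constant $C$ such that, for all $t\ge2$ and $1\le q\le\frac53$,
\begin{gather}
t^{q-1}\|\vr(t,\cdot)-\vr^\star(t,\cdot)\|_q^q\le C\ep(t),\label{m3}\\
\int_t^{2t}\Big(\|\nabla(\vu-\vu^\star)\|_2^2+\|\nabla\vt\|_2^2+\lambda\|\vt-\vt^\star\|_2^2\Big)\ds\le C\ep(t),\label{m4}\\
\operatorname*{ess\,sup}_{(t,\infty)}\Big(\|\sqrt\vr\,\vu\|_2^2+a\|\vt-\vti\|_2^2\Big)
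+\int_t^{t+1}\Big(\|\nabla\vu\|_2^2+\|\nabla\vt\|_2^2+\lambda\|\vt-\vti\|_2^2\Big)\ds\le\frac Ct .\label{m5}
\end{gather}
\end{Theorem}

The constant $C$ depends on the solution only through $m_0$ and the modified energy $F_1(1)$ defined in \eqref{e5}. We have
\[
\|\vr^\star\|_q^q=m_0\Big(\frac Kt\Big)^{q-1},\qquad \|\nabla\vu^\star\|_2^2=\frac{m_0}{Kt},\qquad
\|\vt^\star-\vti\|_2^2=\Big(\frac{a\vti}{3\lambda}\Big)^2\frac{m_0}{Kt}.
\]
Hence the rate in \eqref{m5} cannot be improved for any solution. Summing \eqref{m4} over dyadic intervals, we also obtain the sharp form of \eqref{i4}.

\begin{Corollary}\label{MC}
For every weak solution, $t^{q-1}\|\vr(t,\cdot)\|_q^q\to m_0K^{q-1}$ as $t\to\infty$, $1\le q\le\frac53$. As $T\to\infty$,
\begin{gather*}
\frac1T\int_1^T\|\vr\|_{5/3}^{5/3}\dt=\frac{3m_0K^{2/3}+o(1)}{T^{2/3}},\qquad
\frac1T\int_1^T\|\nabla\vu\|_2^2\dt=\Big(\frac{m_0}K+o(1)\Big)\frac{\log T}T,\\
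\frac1T\int_1^T\|\vt-\vti\|_{W^{1,2}}^2\dt=\Big(\frac{a^2\vti^2}{9\lambda^2}\,\frac{m_0}K+o(1)\Big)\frac{\log T}T\qquad\text{if }\lambda>0 .
\end{gather*}
\end{Corollary}

\section{Uniform bounds}\label{D}

We fix a weak solution and set
\[
\Theta=\vt-\vti,\qquad \Xi=\Theta^2(\vt^{-1}+\vt^2),\qquad
\alpha=\frac{4a}3\vti^3,\qquad\beta=4\lambda\vti^2,\qquad\kappa_0=\frac{\kappa(\vti)}{\vti}.
\]
Note that $\nu_r=\alpha^2/\beta$ and $\vt^\star-\vti=-\frac\alpha{\beta K}\vr^\star$.

\subsection{Consequences of the constitutive relations}

Let $\Pi(\vr)=p_m(\vr,\vti)$. By \eqref{w5} and \eqref{w6},
\[
\partial_\vt e_m=\vt\,\partial_\vt s_m=\frac3{2\vr}\partial_\vt p_m\in\Big(0,\frac94\overline P\Big),\qquad 0\le-\vr\,\partial_\vr s_m\le\frac32\overline P .
\]
Consequently,
\begin{equation}\label{s1}
\begin{gathered}
|p_m(\vr,\vt)-\Pi(\vr)|\lesssim\vr|\Theta|,\qquad |s_m(\vr,\vt)-s_m(\vr,\vti)|\lesssim|\log(\vt/\vti)|,\\
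0\le s_m(\vr,\vt)\lesssim1+\log^+(1/\vr)+\log^+\vt .
\end{gathered}
\end{equation}
The function $Z^{-5/3}P(Z)$ has the negative derivative $\frac23Z^{-2/3}\mathcal S'(Z)$. Its limit at infinity is positive, since otherwise integration would give $\underline P\le P(Z)/Z\le\frac23\mathcal S(Z)\to0$. Also $P(0)=0$ by \eqref{w6}. Thus $\Pi$ is strictly increasing, and
\begin{equation}\label{s2}
\Pi(\vr)\approx\vr+\vr^{5/3},\qquad \Big|\Pi(\vr)-\frac\nu K\vr\Big|\lesssim\vr^2\ \text{ for }\vr\le2 .
\end{equation}

\subsection{Energy estimates}

Let $H(\vr,\vt)=\vr e_m-\vti\vr s_m$ and
\[
\mathcal R=H(\vr,\vt)-H(\vr,\vti)+\frac a3\Theta^2\big(3\vt^2+2\vt\vti+\vti^2\big).
\]
As $\partial_\vt H=\vr\,\partial_\vt e_m\,\Theta/\vt$, we have
\begin{equation}\label{e1}
a\Theta^2(1+\vt^2)\lesssim\mathcal R\lesssim\vr|\Theta|\,|\log(\vt/\vti)|+a\,\Xi .
\end{equation}
For $\tvt=\vti$, inequality \eqref{w4} reads $\cE'+\cD\le0$, where
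\[
\cE=\int\Big[\frac12\vr|\vu|^2+\mathcal R+H(\vr,\vti)\Big]\dx,\qquad
\cD=\int\Big[\vti\varsigma-\frac\Theta\vt\Lambda_r\Big]\dx .
\]
By \eqref{w7} and the inequalities of Korn and Sobolev,
\begin{equation}\label{e2}
\|\nabla\vu\|_2^2+\|\vu\|_6^2+\|\nabla\Theta\|_2^2+\|\Theta\|_6^2+\|\log(\vt/\vti)\|_6^2+\lambda\|\Xi\|_1\lesssim\cD .
\end{equation}
In view of \eqref{w8}, this includes $a\|\Theta\|_2^2\lesssim a\|\Xi\|_1\lesssim\cD$.

Fix a smooth concave function $T_1$ with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$, and let $T_k(z)=kT_1(z/k)$. For $0<k\le1$ put
\[
\Pi_k(\vr)=\Pi(T_k(\vr)),\qquad G_k(\vr)=\vr\int_0^\vr\frac{\Pi(z)-\Pi_k(z)}{z^2}\dz\ge0 .
\]
The integrand vanishes for $z\le k$, and $\Pi_k(z)\approx\min\{z,k\}$. Together with \eqref{s2}, this gives
\begin{gather}
0\le G_k-G_{k'}\lesssim\vr\,\one_{\vr>k}\Big(1+\log\frac{\min\{\vr,k'\}}k\Big)\quad\text{for }k\le k'\le1,\label{e3}\\
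\vr^{5/3}\one_{\vr\ge4}\lesssim G_1\lesssim\vr^{5/3}\one_{\vr>1}.\label{e4}
\end{gather}
The \emph{modified energy} is
\begin{equation}\label{e5}
F_k(t)=\int\Big[\frac12\vr|\vu|^2+\mathcal R+G_k(\vr)\Big]\dx\ge0 .
\end{equation}

\begin{Lemma}\label{LE}
For $0<k\le1$ we have $F_k\in BV_{\rm loc}(0,\infty)$ and, in the sense of distributions,
\begin{gather}
F_k'+\cD=\cE'+\cD+\int\Pi_k(\vr)\Div\vu\dx\le\int\Pi_k(\vr)\Div\vu\dx,\label{e6}\\
F_k'+\frac12\cD\le C\int T_k(\vr)^2\dx\le Ck .\label{e7}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{w5}, $\vr\,\partial_\vr H(\vr,\vti)-H(\vr,\vti)=\Pi(\vr)$. Hence $B_k=H(\cdot,\vti)-G_k$ satisfies $\vr B_k'-B_k=\Pi_k$, and $|B_k|\le C_k\,\vr(1+\log^+(1/\vr))$. By \eqref{w1} and the monotonicity of $\cE$, the function $F_k=\cE-\int B_k(\vr)\dx$ is locally bounded. So is $\|\vr\|_{5/3}$, by \eqref{e4}, and therefore $\|B_k(\vr)\|_{6/5}$. Thus $B_k(\vr)\vu$ is integrable, and \eqref{w2} can be integrated over $\R^3$:
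\[
\ddt\int B_k(\vr)\dx=-\int\Pi_k(\vr)\Div\vu\dx .
\]
This proves \eqref{e6}. Young's inequality and $T_k(\vr)^2\le2k\vr$ give \eqref{e7}.
\end{proof}

We identify $F_k$ with its right--continuous representative and set
\[
\Gamma=1+F_1,\qquad \cP=\int\Pi(\vr)T_1(\vr)\dx,\qquad \cQ=\cD+\cP .
\]
From \eqref{s2}, \eqref{e1}, \eqref{e2} and \eqref{e4} we get
\begin{gather}
\int\vr T_1(\vr)\dx+\int_{\vr>1}\vr^{5/3}\dx\lesssim\cP\lesssim\int\vr^{5/3}\dx\lesssim\Gamma,\qquad
\|\vr\one_{\vr>1}\|_{6/5}\lesssim\Gamma^{1/3}\cP^{1/2},\label{e8}\\
F_1\lesssim(1+\|\vr\|_{3/2})\cD+\cP\lesssim\Gamma\cD+\cP .\label{e9}
\end{gather}

\subsection{Pressure estimates}

Let $J\subset(1,\infty)$ be an open interval and $\cN\in C(J)$. We call $b\in L^\infty_{\rm loc}(J;L^1\cap L^\infty)$ \emph{admissible with bound $\cN$} if
\begin{equation}\label{p1}
\partial_tb+\Div(b\vu)=b_1\Div\vu+b_2,\qquad
\|b\|_3+\|b\|_\infty+\|b_1\|_\infty+t^{1/2}\|b_2\|_2\le\cN(t)\ \text{ a.e.\ in }J .
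\end{equation}

\begin{Lemma}\label{LM}
Let $b$ be admissible, and let $f$ be the spatial convolution of $b$ with a fixed finite measure. Then
\begin{equation}\label{p2}
\nu_0\int f\Div\vu\dx-\int(\Pi(\vr)+\alpha\Theta)f\dx+\cC_1'=\fr_1\quad\text{in }J,
\end{equation}
where
\[
|\cC_1|\lesssim\Gamma\min\{1,\cD^{1/2}\}\|b\|_2,\qquad |\fr_1|\lesssim\Gamma\cN\cD^{1/2}\big(\cQ^{1/2}+t^{-1/2}\big).
\]
The term $t^{-1/2}$ can be omitted if $b_2=0$.
\end{Lemma}

\begin{proof}
Let $\bfphi=\nabla\Delta^{-1}f$. The Calder\'on--Zygmund and Sobolev inequalities give $\|\nabla\bfphi\|_q\lesssim\|b\|_q$ for $1<q<\infty$, $\|\bfphi\|_6\lesssim\|b\|_2$, and
\[
\|\partial_t\bfphi\|_6\lesssim\|b\vu\|_6+\|b_1\Div\vu+b_2\|_2\lesssim\cN\cD^{1/2}+\|b_2\|_2 .
\]
Locally in time, $\bfphi$ and $\Div\bfphi$ are bounded in $L^2\cap L^\infty$, and $p-\frac a3\vti^4$ is bounded in $L^1+L^2$. These bounds and the ones below allow us to test \eqref{i2} by $\psi(t)\bfphi$, after a cut--off and a mollification. Since $\int\mathbb S(\vti,\nabla\vu):\nabla\bfphi\dx=\nu_0\int f\Div\vu\dx$, we obtain \eqref{p2} with $\cC_1=\int\vr\vu\cdot\bfphi\dx$ and
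\begin{align*}
\fr_1=\int\Big[&\vr\vu\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\nabla\bfphi-\big(\mathbb S(\vt,\nabla\vu)-\mathbb S(\vti,\nabla\vu)\big):\nabla\bfphi\\
&+(p_m-\Pi(\vr))f+\Big(\frac a3(\vt^4-\vti^4)-\alpha\Theta\Big)f\Big]\dx .
\end{align*}
We have
\[
\|\vr\vu\|_{6/5}\le\min\big\{\|\vr\|_{3/2}^{1/2}\|\sqrt\vr\,\vu\|_2,\ \|\vr\|_{3/2}\|\vu\|_6\big\}\lesssim\Gamma\min\{1,\cD^{1/2}\}.
\]
This controls $\cC_1$ and the first term of $\fr_1$. Up to constants, the other four terms are bounded by
\begin{gather*}
\|\vr\|_{5/3}\|\vu\|_6^2\|b\|_{15},\qquad \|\Theta\|_6\|\nabla\vu\|_2\|b\|_3,\\
\|\Theta\|_6\big(\|\vr\one_{\vr\le1}\|_2\|b\|_3+\|\vr\one_{\vr>1}\|_{6/5}\|b\|_\infty\big),\qquad a\|\Xi\|_1\|b\|_\infty,
\end{gather*}
respectively. Here we used \eqref{s1} and $|\mu(\vt)-\mu(\vti)|+|\eta(\vt)-\eta(\vti)|\lesssim|\Theta|$. Now apply \eqref{e2} and \eqref{e8}.
\end{proof}

\begin{Lemma}\label{LP}
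For $2\le t_1<t_2$,
\begin{equation}\label{p3}
\int_{t_1}^{t_2}(\cP+F_1)\dt\lesssim\Big(\sup_{(t_1-1,t_2+1)}\Gamma\Big)^2\int_{t_1-1}^{t_2+1}\cD\dt .
\end{equation}
\end{Lemma}

\begin{proof}
Take $f=b=T_1(\vr)$ in Lemma \ref{LM}. By \eqref{w2}, $b$ is admissible with $\cN=C$ and $b_2=0$. Moreover $\|b\|_2^2\lesssim\cP$. Test \eqref{p2} by $\chi^2$, where $\chi\in C^1_c(t_1-1,t_2+1)$, $0\le\chi\le1$, $|\chi'|\le2$, and $\chi=1$ on $(t_1,t_2)$. This gives
\[
\int_0^\infty\chi^2\cP\dt\lesssim\int_0^\infty\Gamma\Big(\chi^2\cD+(\chi^2+\chi|\chi'|)\cD^{1/2}\cP^{1/2}\Big)\dt .
\]
The claim follows from Young's inequality and \eqref{e9}.
\end{proof}

\subsection{Bounds on dyadic intervals}

\begin{Proposition}\label{PD}
We have $\Gamma\lesssim1$ on $[1,\infty)$ and, for $\tau\ge2$,
\begin{equation}\label{d1}
\sup_{(\tau/2,4\tau)}F_{1/\tau}+\int_{\tau/2}^{4\tau}\cQ\dt+\Sigma\big([\tau,2\tau]\times\R^3\big)\lesssim1 .
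\end{equation}
\end{Proposition}

\begin{proof}
Let $A_n=2+F_{2^{-n}}(2^n)$, $n\ge0$. By \eqref{e7} and \eqref{e3},
\begin{equation}\label{d2}
A_n\le F_{2^{-n}}(1)+C\lesssim1+n,\qquad \sup_{[2^n,2^{n+3}]}F_{2^{-n}}+\int_{2^n}^{2^{n+3}}\cD\dt\lesssim A_n .
\end{equation}
Let $J_n=(2^{n+1},2^{n+2})$ and $k=2^{-n-2}$. Since $F_1\le F_{2^{-n}}$, Lemma \ref{LP} gives $\int_{J_n}(\cP+F_1)\dt\lesssim A_n^3$. We use \eqref{e7}, then \eqref{e3}, and then Jensen's inequality for the probability measure $\vr\dx\dt/(m_0|J_n|)$:
\begin{align*}
A_{n+2}&\le C+\frac1{|J_n|}\int_{J_n}F_k\dt
\lesssim1+2^{-n}A_n^3+\frac1{|J_n|}\int_{J_n}\int\vr\log\Big(1+\frac{T_1(\vr)}k\Big)\dx\dt\\
&\lesssim1+2^{-n}A_n^3+\log\Big(1+C\int_{J_n}\cP\dt\Big)\lesssim1+\log A_n .
\end{align*}
The last step uses the first bound in \eqref{d2}. It follows that $A_n$ is bounded. By \eqref{d2}, \eqref{e3}, \eqref{e8} and \eqref{p3}, this proves all the claims except the one on $\Sigma$.

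Take $\tvt=\vti(1-\zeta/2)$ in \eqref{w4}, with $\zeta\in C^1_c((0,\infty)\times\R^3)$ and $0\le\zeta\le1$. By the definition of $\Sigma$, the result is
\[
\langle\cE'+\cD,\psi\rangle+\frac{\vti}2\langle\Sigma-\varsigma,\psi\zeta\rangle\le0 .
\]
Since $\vti\int\varsigma\dx\le\cD$, the identity in \eqref{e6} yields
\[
\frac{\vti}2\langle\Sigma,\psi\zeta\rangle\le\int_0^\infty\psi'\cE\dt=\int_0^\infty\psi'F_k\dt+\int_0^\infty\psi\int\Pi_k(\vr)\Div\vu\dx\dt .
\]
Choose $k=1/\tau$ and
\begin{equation}\label{d3}
\psi\in C^1_c(\tau/2,4\tau),\qquad0\le\psi\le1,\qquad\psi=1\text{ on }[\tau,2\tau],\qquad|\psi'|\lesssim1/\tau .
\end{equation}
As $\|\Pi_k(\vr)\|_2^2\lesssim1/\tau$, the right--hand side is bounded by what we have already proved. It remains to let $\zeta\nearrow1$.
\end{proof}

It is convenient to collect these bounds in one measure on the time axis,
\begin{equation}\label{d4}
\fm=(\cQ+t^{-1})\dt+\Sigma(\mathrm{d}t\times\R^3),\qquad \fm([\tau,2\tau])\lesssim1\quad\text{for }\tau\ge2 .
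\end{equation}

\section{Decay of the density and the energy}\label{P}

\subsection{Effective viscous flux}

Let $\ell^2=\kappa_0\nu_0/(\beta\nu)$ if $a>0$, and $\ell=1$ if $a=0$. Let $Y(x)=e^{-|x|/\ell}/(4\pi\ell^2|x|)$ be the kernel of $(1-\ell^2\Delta)^{-1}$. It is an even probability density, and $\nabla Y\in L^1$. To a function $b$ we associate
\begin{equation}\label{f1}
f=\frac b\nu+\frac{\nu_r}{\nu\nu_0}(b-Y*b),\qquad \phi=\frac\alpha{\beta\nu}Y*b ,
\end{equation}
with $\phi=0$ if $a=0$. These functions solve
\begin{equation}\label{f2}
\nu_0f+\alpha\phi=b,\qquad(\beta-\kappa_0\Delta)\phi=\alpha f .
\end{equation}

\begin{Proposition}\label{PF}
Let $b$ be admissible with bound $\cN$, and let $f$ be given by \eqref{f1}. Then
\begin{equation}\label{f3}
\int b\Div\vu\dx-\int\Pi(\vr)f\dx+\cC'=\fr\quad\text{in }J,
\end{equation}
where $|\cC|\lesssim\min\{1,\cQ^{1/2}\}\|b\|_2$, and $\fr$ is a measure with $|\fr|\lesssim\cN\fm$.
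\end{Proposition}

\begin{proof}
For $a=0$ this is Lemma \ref{LM}, since $\Gamma\lesssim1$. Suppose that $a>0$, so that $\lambda>0$.

\emph{Step 1: Linearization of the entropy balance.} Put
\[
S_0(\vr)=\vr\,s_m(T_1(\vr),\vti),\qquad W=\vr s-S_0(\vr)-\alpha,\qquad \Psi(\vt)=\int_{\vti}^\vt\frac{\kappa(z)}z\dz .
\]
The function $\vr S_0'-S_0$ is continuous and bounded by $C\vr\one_{\vr\le3}$. Subtracting \eqref{w2} with $B=S_0$ from \eqref{w3}, we get
\begin{equation}\label{f4}
\partial_tW+\Div(W\vu)+\alpha\Div\vu+(\beta-\kappa_0\Delta)\Theta=\Sigma+g_0+\Delta g_1,
\end{equation}
where
\[
g_0=\frac{\Lambda_r}\vt+\beta\Theta+(\vr S_0'-S_0)\Div\vu,\qquad g_1=\Psi(\vt)-\kappa_0\Theta .
\]
By Taylor's formula near $\vti$ and the growth conditions elsewhere, $|\Lambda_r/\vt+\beta\Theta|+|g_1|\lesssim\Xi$. Hence $\|g_0\|_1+\|g_1\|_1\lesssim\cQ$.

\emph{Step 2: The size of $W$.} We claim that
\begin{equation}\label{f5}
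\|W\|_{L^2+L^{6/5}}\lesssim\min\{1,\cQ^{1/2}\}.
\end{equation}
Write $W=W_m+W_r$ with $W_r=\frac{4a}3(\vt^3-\vti^3)$. By \eqref{e1} and \eqref{e2},
\[
\|\Theta\|_2^2+\int_{\vt>2\vti}\vt^4\dx\lesssim\min\{1,\cD\}.
\]
This bounds $W_r$ as required, in $L^2$ where $\vt\le2\vti$ and in $L^{6/5}$ elsewhere. For $W_m=\vr s_m-S_0(\vr)$, \eqref{s1} gives the two estimates
\[
|W_m|\lesssim\vr|\log(\vt/\vti)|+\vr\one_{\vr>1},\qquad
|W_m|\lesssim\vr\big(1+\log^+(1/\vr)\big)+\vr\,\vt^{2/3}\one_{\vt>2\vti}.
\]
We use $\|\vr h\|_{6/5}\le\|\vr\|_{3/2}\|h\|_6$, \eqref{e2} and \eqref{e8}. The first estimate then implies $\|W_m\|_{6/5}\lesssim\cQ^{1/2}$, and the second implies $\|W_m\|_{6/5}\lesssim1$.

\emph{Step 3: Testing by $\phi$.} From \eqref{f1}, \eqref{p1} and Young's convolution inequality,
\begin{gather*}
\|\phi\|_{L^2\cap L^6}\lesssim\|b\|_2,\qquad \|\phi\|_\infty+\|\Delta\phi\|_\infty+\|\nabla\phi\|_{L^3\cap L^\infty}\lesssim\cN,\\
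\|\partial_t\phi\|_{L^2\cap L^6}+\|\vu\cdot\nabla\phi\|_{L^2\cap L^6}\lesssim\cN\|\vu\|_6+\|b_1\Div\vu+b_2\|_2\lesssim\cN\big(\cD^{1/2}+t^{-1/2}\big).
\end{gather*}
In particular, $\phi$ is continuous in $(t,x)$. After a cut--off and a mollification we may test \eqref{f4} by $\psi(t)\phi$. By \eqref{f2},
\begin{align*}
\ddt\int W\phi\dx&+\alpha\int\phi\Div\vu\dx+\alpha\int\Theta f\dx\\
&=\int\big[W(\partial_t\phi+\vu\cdot\nabla\phi)+g_0\phi+g_1\Delta\phi\big]\dx+\int\phi\,\Sigma(\cdot\times\mathrm{d}x).
\end{align*}
The right--hand side is a measure bounded by $C\cN\fm$. We add \eqref{p2}. The terms $\alpha\int\Theta f\dx$ cancel, and $\nu_0f+\alpha\phi=b$. This gives \eqref{f3} with $\cC=\cC_1+\int W\phi\dx$.
\end{proof}

\subsection{A one--sided bound for the density}

Let
\[
j(t)=\frac Kt,\qquad w=\Big(1-\frac j\vr\Big)^+\quad(w=0\text{ if }\vr=0),\qquad \bar\vr=\min\{\vr,j\}=\vr-\vr w .
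\]

\begin{Proposition}\label{PO}
For a.a.\ $t>2$,
\begin{equation}\label{o1}
M(t):=\int\vr w^3\dx\lesssim\frac1t .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\Phi(t,\vr)=\vr w^3$ and $b(t,\vr)=3jw^2$. Then $\vr\,\partial_\vr\Phi-\Phi=b$ and $\partial_t\Phi=b/t$.

Equation \eqref{w2} extends to $B=\Phi$ and $B=b$, with the source $(\partial_tB)(t,\vr)$ on the right. To see this, apply it to $B(s,\cdot)$ with the test function multiplied by a mollifier in $t-s$, integrate in $s$, and pass to the limit. In particular,
\begin{equation}\label{o2}
M'=\frac1t\int b\dx-\int b\Div\vu\dx .
\end{equation}
Moreover, $b$ solves the equation in \eqref{p1} with $|b_1|\lesssim j$ and $|b_2|\lesssim t^{-2}\one_{\vr>j}$. Since $|\{\vr>j\}|\le m_0/j$, we have $\|b_2\|_2\lesssim t^{-3/2}$.

Fix $T>3$ and let $M^*=\operatorname*{ess\,sup}_{2<t<T}tM(t)\le m_0T$. As $b^2\le9j\vr w^3$, we have $\|b\|_2\lesssim\sqrt{M^*}/t$ on $(2,T)$. Thus $b$ is admissible on $(2,T)$ with
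\[
\cN(t)=C\big(1+\sqrt{M^*}\big)/t,
\]
and Proposition \ref{PF} applies with $|\cC|\lesssim\cN$.

At each time, both $\Pi$ and $b$ are non--decreasing functions of $\vr$. Therefore
\[
\int\Pi\,(b-Y*b)\dx=\frac12\iint Y(x-y)\big(\Pi(x)-\Pi(y)\big)\big(b(x)-b(y)\big)\dx\dy\ge0 ,
\]
where $\Pi(x)$ stands for $\Pi(\vr(t,x))$. By \eqref{s2}, $\Pi(\vr)/\nu\ge\vr/K-C\vr T_1(\vr)$. It follows that
\[
\int\Pi(\vr)f\dx\ge\frac1\nu\int\Pi(\vr)b\dx\ge\frac1K\int\vr b\dx-C\cN\cP .
\]
Finally, $b\,(\vr/K-1/t)=b\vr w/K=3\Phi/t$. Inserting \eqref{f3} in \eqref{o2}, we arrive at
\[
(M-\cC)'+\frac3tM\le C\cN\fm .
\]
Multiplication by $t^3$ gives
\[
\big(t^3(M-\cC)\big)'\le-3t^2\cC+Ct^3\cN\fm\le C\big(1+\sqrt{M^*}\big)t^2\fm .
\]
We integrate from a time close to $2$ and use \eqref{d4} on dyadic intervals. The result is $t^3M(t)\lesssim(1+\sqrt{M^*})t^2$ for a.a.\ $t\in(2,T)$. Hence $M^*\lesssim1+\sqrt{M^*}$, and $M^*$ is bounded independently of $T$.
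\end{proof}

Since $w\ge\frac12$ where $\vr\ge2j$, \eqref{o1} and H\"older's inequality give
\begin{equation}\label{o3}
\int_{\vr>2j}\vr\dx\lesssim t^{-1},\qquad\int\vr w^2\dx\lesssim t^{-2/3},\qquad\int\vr w\dx\lesssim t^{-1/3}.
\end{equation}

\subsection{Decay of the energy}\label{PE}

By \eqref{o3},
\[
\int T_1(\vr)^2\dx\le2jm_0+2\int_{\vr>2j}\vr\dx\lesssim\frac1t .
\]
Thus \eqref{e7} improves to $F_1'+\frac12\cD\le C/t$ for $t>2$. Combining this with Lemma \ref{LP}, we get
\[
F_1(t+3)\le\int_{t+1}^{t+2}F_1\ds+\frac Ct\le C_1\int_t^{t+3}\cD\ds+\frac Ct\le2C_1\big(F_1(t)-F_1(t+3)\big)+\frac Ct .
\]
Hence $F_1(t+3)\le\frac{2C_1}{1+2C_1}F_1(t)+C/t$. As $F_1$ is bounded, iteration yields
\begin{equation}\label{o4}
F_1(t)+\int_t^{t+1}\cD\ds\lesssim\frac1t,\qquad t\ge2 .
\end{equation}
This proves \eqref{m5}. Together with \eqref{e4} and \eqref{o3}, it also gives
\begin{equation}\label{o5}
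\int_{\vr>2j}\big(\vr+\vr^{5/3}\big)\dx\lesssim t^{-1},\qquad \|\vr\|_q\lesssim t^{-1+1/q}\quad\text{for }1\le q\le\tfrac53 .
\end{equation}

\section{Long time behaviour, conclusion}\label{L}

\subsection{The velocity and the temperature}\label{L1}

Let $\tau\ge\tau_0:=\max\{4,4K\}$, $J=(\tau/2,4\tau)$ and $k=4K/\tau$, so that $2j\le k\le1$ on $J$. We take $b=\Pi_k(\vr)$, define $f$ and $\phi$ by \eqref{f1}, and set $\vU=\nabla\Delta^{-1}f$. We have $\|b\|_q\lesssim\tau^{-1+1/q}$ for $1\le q\le\infty$. By \eqref{w2}, $b$ is admissible on $J$ with $\cN=C\tau^{-2/3}$.

\begin{Lemma}\label{LV}
With this notation,
\begin{equation}\label{v1}
\int_\tau^{2\tau}\Big(\|\nabla(\vu-\vU)\|_2^2+\|\nabla(\Theta+\phi)\|_2^2+\lambda\|\Theta+\phi\|_2^2\Big)\dt\lesssim\tau^{-2/3}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\psi$ be as in \eqref{d3} and put $\mathcal I=\int_J\psi\int bf\dx\dt$. We compare $\int_J\psi\cD\dt$ with $\mathcal I$ from both sides.

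\emph{Upper bound.} As $0\le\Pi(\vr)-b\le\Pi(\vr)\one_{\vr>2j}$ and $\|f\|_\infty\lesssim1/\tau$, \eqref{o5} gives
\[
\int_J\psi\int\Pi(\vr)f\dx\dt=\mathcal I+O(\tau^{-1}).
\]
By \eqref{d4},
\[
\int_J|\psi'|(|\cC|+|\cC_1|)\dt\lesssim\tau^{-3/2}\int_J\cQ^{1/2}\dt\lesssim\tau^{-1},\qquad \int_J\cN\,\mathrm{d}\fm\lesssim\tau^{-2/3}.
\]
Thus \eqref{p2} and \eqref{f3} imply
\begin{gather}
\int_J\psi\int\big(\nu_0f\Div\vu-\alpha\Theta f\big)\dx\dt=\mathcal I+O(\tau^{-2/3}),\label{v2}\\
\int_J\psi\int b\Div\vu\dx\dt=\mathcal I+O(\tau^{-2/3}).\nonumber
\end{gather}
By \eqref{e3}, \eqref{o3} and \eqref{o4}, $F_k\lesssim\tau^{-1}\log\tau$ on $J$. Hence \eqref{e6} gives
\begin{equation}\label{v3}
\int_J\psi\cD\dt\le\mathcal I+C\tau^{-2/3}.
\end{equation}

\emph{Lower bound.} Let
\[
X=(\mathbb D^0\vu,\Div\vu,\nabla\Theta,\Theta),\qquad \widehat X=(\mathbb D^0\vU,f,-\nabla\phi,-\phi),
\]
where the fourth component is dropped if $\lambda=0$. Then $\cD=\sum_i\int\omega_i(\vt)|X_i|^2\dx$ with
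\[
\omega_1=\frac{2\mu\vti}\vt,\qquad\omega_2=\frac{\eta\vti}\vt,\qquad\omega_3=\frac{\kappa\vti}{\vt^2},\qquad\omega_4=\frac{\lambda(\vt+\vti)(\vt^2+\vti^2)}\vt .
\]
The values at $\vti$ are $2\mu(\vti)$, $\eta(\vti)$, $\kappa_0$ and $\beta$. The weights $\underline\omega_i=\min\{\omega_i(\vt),\omega_i(\vti)\}$ satisfy $|\underline\omega_i-\omega_i(\vti)|\lesssim|\Theta|$. They are bounded away from zero for $i\ne2$. We use
\[
\omega_i|X_i|^2\ge\underline\omega_i|X_i-\widehat X_i|^2+\underline\omega_i(2X_i-\widehat X_i)\cdot\widehat X_i
\]
and replace $\underline\omega_i$ by $\omega_i(\vti)$ in the last term. Since $\|\widehat X\|_q\lesssim\|b\|_q$ for $q=2,3$, the integral of the error over $\R^3$ is bounded by
\[
C\|\Theta\|_6\big(\|X\|_2+\|\widehat X\|_2\big)\|\widehat X\|_3\lesssim\tau^{-2/3}(\cD+\tau^{-1}).
\]
Integration by parts and \eqref{f2} give
\begin{align*}
\sum_i\omega_i(\vti)\int X_i\cdot\widehat X_i\dx&=\int\big(\nu_0f\Div\vu-\alpha\Theta f\big)\dx,\\
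\sum_i\omega_i(\vti)\int|\widehat X_i|^2\dx&=\int\big(\nu_0f^2+\alpha\phi f\big)\dx=\int bf\dx .
\end{align*}
In view of \eqref{v2}, we conclude that
\[
\int_J\psi\cD\dt\ge\sum_i\int_J\psi\int\underline\omega_i|X_i-\widehat X_i|^2\dx\dt+\mathcal I-C\tau^{-2/3}.
\]
Comparison with \eqref{v3} and Korn's inequality complete the proof.
\end{proof}

We now replace $\vU$ by $\vV=K^{-1}\nabla\Delta^{-1}\bar\vr$. On $J$ we have $0\le T_k(\vr)-\bar\vr\le T_k(\vr)w$, because $k\ge j$ and $T_k(\vr)\le\vr$. Thus \eqref{s2} and \eqref{o3} imply
\begin{equation}\label{v4}
\Big\|\frac b\nu-\frac{\bar\vr}K\Big\|_2^2\lesssim k^3+k\int\vr w^2\dx\lesssim\tau^{-5/3}.
\end{equation}
By \eqref{f1} and $b-Y*b=-\ell^2\Delta Y*b$,
\[
\vU-\vV=\nabla\Delta^{-1}\Big(\frac b\nu-\frac{\bar\vr}K\Big)-\frac{\nu_r\ell^2}{\nu\nu_0}\nabla Y*b .
\]
The first term is $O(\tau^{-5/6})$ in $L^6$, and the second is $O(\tau^{-1})$ in $L^\infty$. As $\|\vr\|_{3/2}^{1/2}\lesssim\tau^{-1/6}$, we obtain
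\[
\|\sqrt\vr(\vu-\vV)\|_2\lesssim\tau^{-1/6}\|\nabla(\vu-\vU)\|_2+\tau^{-1}.
\]
Furthermore, $\|\vV\|_\infty\lesssim\|\bar\vr\|_1^{1/3}\|\bar\vr\|_\infty^{2/3}\lesssim t^{-2/3}$. By \eqref{v1} and \eqref{o3}, the function
\begin{equation}\label{v5}
y(t)=\|\sqrt\vr(\vu-\vV)\|_2+\|\vV\|_\infty\|\sqrt\vr\,w\|_2\quad\text{satisfies}\quad\int_\tau^{2\tau}y\dt\lesssim1\quad\text{for }\tau\ge\tau_0 .
\end{equation}
For $1<t<\tau_0$ we define instead $y=\|\sqrt\vr\,\vu\|_2\lesssim1$.

\subsection{The second moment}

Fix $T\ge2$, write $R=R(T)$, and let $\zeta(x)=T_{4R^2}(|x|^2)$. This weight equals $|x|^2$ for $|x|\le2R$ and is constant near infinity. By concavity of the truncation,
\[
\nabla^2\zeta\le2\,\mathbb I,\qquad|\nabla\zeta|^2\le4\zeta .
\]
Set
\[
I(t)=\int\vr\,\zeta\dx,\qquad I^\star(t)=\int\vr^\star|x|^2\dx=\frac35m_0R(t)^2 .
\]
For $t>\tau_0$ we write $\vr\vu=\bar\vr\vV+\vr w\vV+\vr(\vu-\vV)$. The equation of continuity gives
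\[
I'\le\int\bar\vr\,\vV\cdot\nabla\zeta\dx+2y\sqrt I .
\]
Symmetrizing, we find
\[
\int\bar\vr\,\vV\cdot\nabla\zeta\dx=\frac1{8\pi K}\iint\frac{(\nabla\zeta(x)-\nabla\zeta(z))\cdot(x-z)}{|x-z|^3}\bar\vr(x)\bar\vr(z)\dx\dz
\le\frac1{4\pi K}\iint\frac{\bar\vr(x)\bar\vr(z)}{|x-z|}\dx\dz .
\]
Among functions with values in $[0,j]$ and integral at most $m_0$, the last double integral is largest for $\vr^\star$. Indeed, by Riesz's inequality \cite[Theorem 3.7]{LL} it does not decrease under symmetric decreasing rearrangement. The potential of a symmetric decreasing function is again symmetric decreasing, so the bathtub principle \cite[Theorem 1.14]{LL} allows us to replace the two factors by $\vr^\star$ in turn. The value for $\vr^\star$ is $\frac65m_0^2/R(t)$, and
\[
\frac1{4\pi K}\cdot\frac{6m_0^2}{5R(t)}=\frac{2m_0R(t)^2}{5t}=(I^\star)'(t).
\]
Therefore
\[
I'\le(I^\star)'+2y\sqrt I .
\]
This also holds for $1<t<\tau_0$, by the definition of $y$ there. Hence $I(t)\le I(1)+I^\star(T)+2\int_1^ty\sqrt I\ds$ for $1\le t\le T$. Gronwall's argument and \eqref{v5} give
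\[
\sqrt{I(T)}\le\sqrt{I(1)+I^\star(T)}+C\log T .
\]
Since $I(1)\lesssim R^2\int\vr(1,x)\min\{1,T^{-2/3}|x|^2\}\dx\lesssim R^2$ and $R\approx T^{1/3}$, we conclude that
\begin{equation}\label{v6}
I(T)-I^\star(T)\lesssim I(1)+R\log T\lesssim R^2\ep(T)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{MT}}

\emph{The density.} We evaluate all functions at a time $T$ for which \eqref{o3} and \eqref{o5} hold, and write $\ep=\ep(T)$. Note that $T^{-1/3}\lesssim\ep^2\lesssim1$. The functions $\vr$ and $\vr^\star$ have the same mass, and $(\bar\vr-\vr^\star)(\zeta-R^2)\ge0$ everywhere. Thus
\[
I-I^\star=\int(\vr-\vr^\star)(\zeta-R^2)\dx\ge\int|\bar\vr-\vr^\star|\,|\zeta-R^2|\dx-R^2\int\vr w\dx .
\]
By \eqref{v6} and \eqref{o3}, $\int|\bar\vr-\vr^\star|\,|\zeta-R^2|\dx\lesssim R^2\ep^2$. For $0<\delta\le1$, the set $\{|\zeta-R^2|<\delta R^2\}$ is a shell of volume $O(\delta R^3)$, and $|\bar\vr-\vr^\star|\le j\approx R^{-3}$. It follows that
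\[
\|\bar\vr-\vr^\star\|_1\lesssim\delta+\ep^2/\delta .
\]
Taking $\delta=\min\{\ep,1\}$ and using \eqref{o3} again, we get
\begin{equation}\label{v7}
\|\bar\vr-\vr^\star\|_1+\|\vr-\vr^\star\|_1\lesssim\ep .
\end{equation}
For $1\le q\le\frac53$, \eqref{o5} now yields
\[
\|\vr-\vr^\star\|_q^q\le(2j)^{q-1}\|\vr-\vr^\star\|_1+\int_{\vr>2j}\vr^q\dx\lesssim T^{1-q}\ep+T^{-1}\lesssim T^{1-q}\ep .
\]
This is \eqref{m3} for almost all times. It extends to all $t\ge2$ by the weak continuity of $\vr$ and the weak lower semicontinuity of the norm.

\medskip
\emph{The velocity and the temperature.} On bounded sets of times, \eqref{m4} follows from \eqref{d1}. Let $\tau\ge\tau_0$, and return to the notation of Section \ref{L1}. For $t\in(\tau,2\tau)$ we have $\ep(t)\lesssim\ep(\tau)$. By \eqref{v4} and \eqref{v7}, the function $d=b/\nu-\vr^\star/K$ satisfies
\[
\|d\|_2^2\lesssim\tau^{-5/3}+j\|\bar\vr-\vr^\star\|_1\lesssim\ep(\tau)/\tau .
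\]
By Plancherel's theorem,
\begin{align*}
\|\vr^\star-Y*\vr^\star\|_2^2+\|\nabla Y*\vr^\star\|_2^2&\lesssim\int\vr^\star(\vr^\star-Y*\vr^\star)\dx
=\frac12\int Y(z)\|\vr^\star(\cdot+z)-\vr^\star\|_2^2\dz\\
&\lesssim j^2R(t)^2\lesssim\tau^{-4/3}\lesssim\ep(\tau)/\tau .
\end{align*}
Inserting $b/\nu=d+\vr^\star/K$ in \eqref{f1}, we deduce that
\[
\|f-\Div\vu^\star\|_2^2+\|\nabla\phi\|_2^2+\|\phi+\vt^\star-\vti\|_2^2\lesssim\ep(\tau)/\tau .
\]
The first term equals $\|\nabla(\vU-\vu^\star)\|_2^2$. Together with \eqref{v1}, this gives \eqref{m4}. As \eqref{m5} was shown in Section \ref{PE}, the proof is complete. \qed

\section{Concluding remarks}\label{C}

\paragraph{Momentum and entropy.} It was observed in \cite{CF} that the total momentum tends to $0$, and $\int\vr\log\vr\dx$ to $-\infty$, along suitable sequences of times. Both statements now hold for $t\to\infty$, with rates. Indeed, \eqref{m5}, \eqref{o5} and Jensen's inequality give, for a.a.\ $t\ge2$,
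\[
\|\vr\vu\|_1\lesssim t^{-1/2},\qquad\int_t^{t+1}\|\vr\vu\|_1\ds\lesssim t^{-2/3},\qquad\int\vr\log\vr\dx\le-m_0\log t+C .
\]

\paragraph{The error term.} The bound in \eqref{m3} has to depend on the tail of $\vr(1,\cdot)$. Test \eqref{i1} by a cut--off that vanishes for $|x|<t$ and equals $1$ for $|x|>2t$. Since $\int_1^t\|\vr\vu\|_1\ds\lesssim t^{1/3}$, we get, for large $t$,
\[
\|\vr(t,\cdot)-\vr^\star(t,\cdot)\|_1\ge\int_{|x|>2t}\vr(1,x)\dx-Ct^{-2/3}.
\]
We do not claim that the relative error $t^{-1/6}(\log t)^{1/2}$, obtained when the first moment is finite, is optimal.

\paragraph{Rough transport coefficients.} Suppose that $\eta$ and $\kappa$ only satisfy the growth conditions \eqref{w7}. Then $\fr_1$ in Lemma \ref{LM} contains an additional term of size $\cD^{1/2}\|b\|_2$. This does not affect Lemma \ref{LP} or Proposition \ref{PD}. As $\int\vr^{5/3}\dx\lesssim\cP^{2/3}+\cP$, the averages in Corollary \ref{MC} are still $O(T^{-2/3})$ and $O(T^{-1}\log T)$.

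Convergence without averaging also survives. We have $G_k\ge c\vr\log(\vr/k)-C\vr$ for $\vr>k$. By \eqref{d1}, the mass of the set $\{\vr>t^{-1/2}\}$ is therefore $O(1/\log t)$. The argument of Section \ref{PE}, with $1/\log t$ in place of $1/t$, then gives
\[
\|\vr(t,\cdot)\|_{5/3}^{5/3}+F_1(t)+\int_t^{t+1}\cD\ds\lesssim\frac1{\log t}.
\]

\paragraph{Radiation pressure without cooling.} The case $a>0$, $\lambda=0$ is excluded by \eqref{w8}. It corresponds to $\nu=\infty$ in \eqref{m1}, so a different scaling should be expected. We do not treat it here.

\end{document}
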